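\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{HKPthm}{Hoffman--Kahle--Paquette theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}

\title[A short proof of the integer homology threshold]
{A short proof of the threshold for integer homology in random $d$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y\sim Y_d(n,p)$ be the Linial--Meshulam random complex. We give a short,
self-contained proof of the theorem of Hoffman, Kahle and Paquette that
$H_{d-1}(Y;\Z)=0$ with high probability when $p\ge 80d\log n/n$. With no
further work, the proof gives the optimal constant $d$ in place of $80d$.
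\end{abstract}

\maketitle

\section{Introduction}

A random complex $Y\sim Y_d(n,p)$ is built on the vertex set
$[n]=\{1,\dots,n\}$ by taking every simplex of dimension less than $d$, and
then adding each $d$-simplex with probability $p$, independently of the others.
Throughout, $d\ge2$ is fixed, $n>d$, and $0<p\le1$. An event holds \emph{with
high probability} (w.h.p.) if its probability tends to one as $n\to\infty$.
Constants implied by $O(\cdot)$ depend on $d$ alone.

\medskip

Linial and Meshulam \cite{LM} and Meshulam and Wallach \cite{MW} showed that,
for a fixed prime $q$, the vanishing of $H_{d-1}(Y;\Z/q\Z)$ has a sharp
threshold at $p=d\log n/n$. This leaves the integer case open, since there
could be torsion at primes that grow with $n$. Indeed, Kalai \cite{Kalai} showed
that a $d$-complex on $n$ vertices can have a torsion group of order
$\exp(\Theta(n^d))$. The first bound of the right order for integer
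coefficients was Theorem~1 of \cite{HKP}.

\begin{HKPthm}
If $p\ge 80d\log n/n$ and $Y\sim Y_d(n,p)$, then w.h.p.\ $H_{d-1}(Y;\Z)=0$.
\end{HKPthm}

Their proof has two parts. Working in a model with a fixed number of faces, they
obtain a vanishing estimate modulo $q$ that is uniform in $q$. They also bound
the torsion by means of the Smith normal form and Hadamard's inequality, and
then use a second random complex to remove the primes that survive in a
first.\footnote{We refer to the arXiv version with the constant $80d$. Its last
step needs $(12d+12)\binom nd\log n$ faces, which requires $np$ to be about
$12(d+1)^2\log n$ or more. As written, that argument therefore gives a constant
of order $d^2$. The stated theorem is true nonetheless, by \cite{NP} or by
Theorem~\ref{thm:main} below.}

The constant was lowered to $d$ by \L uczak and Peled \cite{LP} for $d=2$, and
by Newman and Paquette \cite{NP} for all $d$. Both papers prove more, namely
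that the homology vanishes at the moment when the last isolated $(d-1)$-face is
covered. Both again combine a torsion bound with a union bound over primes. To
this \cite{LP} adds a combinatorial analysis of the triangles whose boundaries
do not bound, and \cite{NP} adds the cocycle counting of \cite{MW}, with
separate arguments for small and large supports.

\medskip

Here we work over $\Z$ from the start. The proof consists of one lemma on random
subgroups and one induction. It uses no primes, torsion bounds, cocycles or
auxiliary random models, and it relies on none of the results above.

\begin{theorem}\label{thm:main}
There is a constant $C=C(d)$ such that for $Y\sim Y_d(n,p)$,
\[
\pr\big(H_{d-1}(Y;\Z)\ne0\big)\le Cn^de^{-np}.
\]
In particular, if $p\ge 80d\log n/n$, then w.h.p.\ $H_{d-1}(Y;\Z)=0$.
\end{theorem}

\begin{remark}
The bound tends to zero as soon as $np-d\log n\to\infty$. So we also recover the
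vanishing half of the sharp threshold of \cite{LP,NP}. We do not reprove their
hitting-time theorems.
\end{remark}

Call a $d$-simplex $f$ on the vertex set of $Y$ \emph{filled} in $Y$ if
$\partial f$ is the boundary of an integer $d$-chain of $Y$. The simplex $f$
itself need not be a face of $Y$. For a set of vertices $\tau$, let $U(Y,\tau)$
be the number of unfilled $d$-simplices that contain $\tau$. We deduce
Theorem~\ref{thm:main} from the following estimate, which is designed to be
proved by induction on $|\tau|$.

\begin{theorem}\label{thm:local}
There is a constant $K=K(d)$ such that for $Y\sim Y_d(n,p)$ and every
$\tau\subseteq[n]$ with $0\le|\tau|\le d+1$,
\[
\pr\left(U(Y,\tau)>\frac{Kn^{d-|\tau|}}{p}\right)\le Ke^{-np}.
\]
\end{theorem}

\begin{remark}
The unfilled simplices are the integer version of the $q$-reducing set of
\cite{HKP}, and the filled ones correspond to the shadow used in \cite{LP}. The
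closest earlier argument is that of \cite{LP}, which for $d=2$ passes from a
global count of unfilled triangles to counts at vertices and then at edges.
Coning from a vertex chosen by averaging, as we do below, is the idea behind the
coisoperimetric inequality of \cite{LM,MW}. What appears to be new is the
statement of Theorem~\ref{thm:local} and its proof by deleting the vertices of
$\tau$.
\end{remark}

\section{Proof}

We give each simplex an arbitrary orientation, and write $f+v$ for $f\cup\{v\}$
and $f-u$ for $f\setminus\{u\}$. We begin with the deduction of
Theorem~\ref{thm:main} from Theorem~\ref{thm:local}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=e^K$. The bound is trivial if $np\le K$, so suppose that $np>K$. Apply
Theorem~\ref{thm:local} with $\tau$ equal to a $d$-simplex $f$. Since
$K/(np)<1$, it says that $f$ is unfilled with probability at most $Ke^{-np}$.

Every $(d-1)$-cycle is the boundary of its cone from the vertex $1$. Hence
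$H_{d-1}(Y;\Z)=0$ if all the $d$-simplices containing $1$ are filled. There are
at most $n^d$ of these, and a union bound completes the proof.
\end{proof}

For Theorem~\ref{thm:local} we need to know that a random sample from a list of
short integer vectors generates most of the list. Over a field this is the
sampling lemma of Karger, Klein and Tarjan \cite{KKT,Karger}, and the same
reasoning appears in \cite{HKP,LP,NP}: a sampled vector outside the current span
raises the dimension, which cannot happen often. Over $\Z$ a subgroup can grow
while its rank stays the same, so we replace dimension by a weighted count of
its elements. This is a variant of the classical counting bound for sets with
distinct subset sums; see \cite{LY}. Mehta \cite{Mehta} uses the order of a
finite homology group for a similar purpose in random flag complexes.

\begin{lemma}\label{lem:sample}
Let $k,r\ge1$ be integers and let $R$ be a set of at most $r$ elements of an
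abelian group. Suppose that each of $a_1,\dots,a_N$ is a sum of at most $k$
terms of the form $\pm x$ with $x\in R$. Keep each index $i$ independently with
probability $p$, and let $T$ be the number of $i$ for which $a_i$ is not in the
subgroup generated by the kept elements. Then
\[
\pr\big(T>3(2^k+1)\,r/p\big)\le e^{-r}.
\]
\end{lemma}

\begin{proof}
Replacing each $a_i$ by its vector of coefficients can only increase $T$, so we
may assume that $a_i\in\Z^r$ and $\|a_i\|_1\le k$. For a subgroup
$L\subseteq\Z^r$ put
\[
w(L)=\sum_{x\in L}2^{-\|x\|_1},
\]
so that $w(\{0\})=1$ and $w(L)\le w(\Z^r)=3^r$. If $a_i\notin L$, then
$L+\Z a_i$ contains the disjoint cosets $L$ and $L+a_i$. As
$\|x+a_i\|_1\le\|x\|_1+k$, this gives
\begin{equation}\label{eq:grow}
w(L+\Z a_i)\ge(1+2^{-k})\,w(L)=\frac{w(L)}{1-c},
\qquad\text{where } c=\frac1{2^k+1}.
\end{equation}

Reveal the indices in order. Let $L_i$ be the subgroup generated by the kept
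elements among $a_1,\dots,a_i$, and let $T_i$ be the number of $j\le i$ with
$a_j\notin L_{j-1}$. Note that $T\le T_N$. Set
\[
M_i=e^{cpT_i}/w(L_i),
\]
and condition on the first $i-1$ choices. If $a_i\in L_{i-1}$, then
$M_i=M_{i-1}$. Otherwise $T_i=T_{i-1}+1$, and by \eqref{eq:grow} the conditional
expectation of $M_i/M_{i-1}$ is at most
\[
e^{cp}\big(1-p+p(1-c)\big)=e^{cp}(1-cp)\le1.
\]
Thus $\E M_N\le M_0=1$, and so $\E e^{cpT}\le3^r$. By Markov's inequality,
$\pr(cpT>3r)\le3^re^{-3r}\le e^{-r}$.
\end{proof}

The induction runs as follows. We first reveal the faces that do not contain
$\tau$. By the inductive hypothesis, these let us express the boundaries of most
simplices containing $\tau$ as short sums of a few generators. The faces that do
contain $\tau$ are still random, and they serve as the sample in
Lemma~\ref{lem:sample}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We use induction on $|\tau|$, for all $n$ and $p$ at once. There are only $d+2$
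values of $|\tau|$, so the constant may be enlarged at each one. Taking
$K\ge e^{2d+2}$ makes the claim trivial for $n<2d+2$, so assume that $n\ge2d+2$.
Put $k=d+1-|\tau|$. We must show that $U(Y,\tau)=O(n^{k-1}/p)$, except with
probability $O(e^{-np})$.

Let $S$ be the set of all $d$-simplices on $[n]$ that contain $\tau$, and let
$X$ be obtained from $Y$ by removing the $d$-faces that lie in $S$.

\medskip
\noindent\textbf{Step 1: choosing a vertex.}
For $u\in\tau$, let $Y-u$ be the subcomplex of $Y$ induced on the vertices other
than $u$. It is an induced subcomplex of $X$ too, and it has distribution
$Y_d(n-1,p)$. By the inductive hypothesis,
\begin{equation}\label{eq:hyp}
B:=\sum_{u\in\tau}U(Y-u,\tau-u)=O(n^k/p),
\end{equation}
except with probability $O(e^{-(n-1)p})=O(e^{-np})$. When $\tau=\emptyset$ we
have $B=0$ and no hypothesis is needed, so the argument includes the base case.
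From now on we condition on an $X$ that satisfies \eqref{eq:hyp}. The members of
$S$ still belong to $Y$ independently, each with probability $p$.

Say that a vertex $v$ \emph{blocks} $f\in S$ if $v\notin f$ and, for some
$u\in\tau$, the simplex $g=f+v-u$ is unfilled in $Y-u$. The number of pairs
$(u,g)$ that can arise here is at most $B$. Given such a pair, $v$ is one of the
$k+1$ vertices of $g\setminus\tau$, and then $f=g+u-v$. So there are at most
$(k+1)B$ pairs $(v,f)$ in which $v$ blocks $f$. At least $n/2$ vertices lie
outside $\tau$, so we can fix one of them, $v$, that blocks at most $2(k+1)B/n$
simplices. Let $S'$ be the set of $f\in S$ not blocked by $v$. Both $v$ and $S'$
depend only on $X$, and
\begin{equation}\label{eq:few}
|S\setminus S'|=O(n^{k-1}/p).
\end{equation}

\medskip
\noindent\textbf{Step 2: coning.}
Write $[f]$ for the class of $\partial f$ in $H_{d-1}(X;\Z)$, and let
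\[
R=\{[g]: g\in S,\ v\in g\}.
\]
Suppose that $f\in S'$ and $v\notin f$. The identity $\partial\partial(f+v)=0$
gives $[f]=\sum_{u\in f}\pm[f+v-u]$. The terms with $u\in\tau$ vanish, because
$v$ does not block $f$ and $Y-u\subseteq X$. Therefore
\begin{equation}\label{eq:cone}
[f]=\sum_{u\in f\setminus\tau}\pm[f+v-u],
\end{equation}
which is a signed sum of $k$ elements of $R$. If instead $v\in f$, then $k\ge1$
and $[f]$ itself lies in $R$.

\medskip
\noindent\textbf{Step 3: sampling.}
Now reveal which members of $S'$ are faces of $Y$. If $[f]$ lies in the subgroup
generated by the classes of these faces, then $f$ is filled in $Y$.
\begin{itemize}
\item If $k\ge2$, apply Lemma~\ref{lem:sample} to the list $([f])_{f\in S'}$,
with $r=n^{k-1}\ge|R|$. All but $O(n^{k-1}/p)$ members of $S'$ are filled,
except with probability at most $e^{-n^{k-1}}\le e^{-np}$.

\item If $k=1$, Step 2 gives $[f]=\pm[\tau+v]$ for every $f\in S'$. So all
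members of $S'$ are filled as soon as one of them is a face of $Y$. Here
$|S|=n-d$, so by \eqref{eq:few} the probability that none is a face is
\[
(1-p)^{|S'|}\le e^{-p(n-d)+O(1)}=O(e^{-np}).
\]

\item If $k=0$, the sum in \eqref{eq:cone} is empty, so every member of $S'$ is
filled.
\end{itemize}
In each case, adding the simplices counted in \eqref{eq:few} gives
$U(Y,\tau)=O(n^{k-1}/p)$. The exceptional events of Steps 1 and 3 have total
probability $O(e^{-np})$, which completes the induction.
\end{proof}

\end{document}
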